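# Sharp Schauder estimates for quasilinear lattice reaction–diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funaki and Sethuraman bounded the first and second discrete derivatives of solutions of $\partial_tu=\Delta\varphi(u)+Kf(u)$ by $K^{1/\sigma}$ and $K^{2/\sigma}$, uniformly in the mesh, where $\sigma\in(0,1)$ is a Nash exponent. They expected $\sqrt K$ and $K$. We prove the bound $K^{s/2}$ at every real order $s\ge1$, uniformly in time and with linear dependence on the initial seminorm. We show that this rate is attained and that our assumption on $\varphi$ is essentially necessary. The estimates extend to general divergence-form schemes, including those without a maximum principle. For these we prove a mesh-uniform Nash estimate.

## 1. Introduction

### 1.1 Setting

For functions on $h\mathbb Z^n$, $h>0$, put $T_iv(x)=v(x+he_i)$ and
$$D_i=\frac{T_i-1}{h},\qquad D_i^-=\frac{1-T_i^{-1}}h,\qquad \operatorname{div}q=\sum_iD_i^-q_i,\qquad \Delta=\operatorname{div}D .$$
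Write $\|\cdot\|$ for the supremum norm. For integers $k\ge0$ and $0<\alpha<1$ set
$$|v|_k=\max_{|\beta|=k}\|D^\beta v\|,\qquad |v|_{k+\alpha}=\max_{|\beta|=k}\sup_{x\ne y}\frac{|D^\beta v(x)-D^\beta v(y)|}{|x-y|^\alpha}.$$
The discrete unit torus corresponds to periodic functions with $h=1/N$.

Fix $0<\lambda\le1\le\Lambda$. A real matrix $a$ is *elliptic* if $a\xi\cdot\xi\ge\lambda|\xi|^2$ and $|a\xi|\le\Lambda|\xi|$ for all $\xi$. Fix a compact interval $I$ and a finite set $Z\subset\mathbb Z^n$. For $\Phi$ defined on $I^Z$, put $\Phi[v](x)=\Phi((v(x+hz))_{z\in Z})$. For $K\ge0$ we study
$$\partial_tu=\Delta\varphi(u)+Kf(u)\tag{1}$$
and, more generally,
$$\partial_tu=\operatorname{div}(A[u]Du)+KF[u].\tag{2}$$
A *solution* is a function $u\in C^1([0,T);\ell^\infty)$, $T\le\infty$, with values in $I$. We write $u_0=u(0)$. For (2) we also write $f(p)=F(p,\dots,p)$.

The diagonal choice $A_{ii}[u]=\int_0^1\varphi_i'((1-\xi)u+\xi T_iu)\,d\xi$ gives the anisotropic diffusion $\sum_iD_i^-D_i\varphi_i(u)$, and in particular (1). Non-diagonal $A$ discretize the hydrodynamic equations of non-gradient models [F]. Such schemes generally have no maximum principle.

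### 1.2 Previous results

The best mesh-uniform bounds for (1) that I know are those of Funaki and Sethuraman [FS, Corollaries 4.3, 4.4, 5.8–5.10], quoted here from the arXiv version. They hold on the torus, for $f\in C^1$ and on bounded time intervals. We take $K\ge1$ and omit constant factors.

| Hypotheses | First derivatives | Second derivatives |
|---|---|---|
| $\varphi\in C^2$, $u_0$ bounded | $K^{1/\sigma}t^{-1/2}$ | $K^{2/\sigma}t^{-1}$ |
| $\varphi\in C^2$, $\Vert u_0\Vert_{C^2}\le C_0$ | $(K+C_0)^{1/\sigma}$ | $(K+C_0)^{2/\sigma}t^{-1/2}$ |
| $\varphi\in C^5$, $\Vert u_0\Vert_{C^4}\le C_0$ | $(K+C_0)^{1/\sigma}$ | $(K+C_0)^{2/\sigma}(1+C_0^{24})+(K+C_0)^{2/\sigma-1}C_0^{48}$ |

They also bound the $\sigma$-Hölder seminorms of these derivatives. Here $\sigma$ is the exponent in the discrete Nash estimate for diagonal coefficients [SZ], [GOS]. In [FS, §1] they state the expected rates $\sqrt K$ and $K$, and they expect an extension to a wide class of equations.

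These estimates are used in the hydrodynamic limits [EFHPS] and [FMST]. The latter paper asks, in §1.4, for bounds with an integrable singularity at $t=0$ under weaker assumptions on $u_0$. It also asks for derivative bounds for the anisotropic equation.

### 1.3 New results

A *modulus* is a concave nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$. It is *Dini* if $\int_0^1\omega(\rho)\,d\rho/\rho<\infty$.

For $q=j+\alpha$, with $j\ge0$ an integer and $0<\alpha\le1$, let $\mathcal C^q=C^{j,\alpha}$. Thus $\mathcal C^2=C^{1,1}$. Let $\mathcal D^q$ denote

- the continuous functions, if $q<0$;
- the $C^q$ functions whose $q$-th derivatives have a Dini modulus, if $q\ge0$ is an integer;
- $\mathcal C^q$, otherwise.

**Theorem 1.** Let $s\ge1$ and $0\le r\le s$. Assume one of the following.

- **(F)** $u$ solves (1), with $\varphi\in C^1\cap\mathcal C^s$, $\lambda\le\varphi'\le\Lambda$ and $f\in\mathcal D^{s-2}$.
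- **(G)** $u$ solves (2), with $A$ elliptic, $A\in\mathcal D^{s-1}$ and $F\in\mathcal D^{s-2}$.

Then, for $0<t<T$ and with the convention $K^0=1$,
$$|u(t)|_s\le C\,\mathcal B(t),\qquad \mathcal B(t):=\big(K^{r/2}+|u_0|_r\big)\big(K+t^{-1}\big)^{(s-r)/2}.\tag{3}$$
Moreover, for $t<t'<T$ and integers $j\ge0$ with $s-2\le j<s$,
$$|u(t')-u(t)|_j\le C\,\mathcal B(t)\,(t'-t)^{(s-j)/2}.\tag{4}$$
The constant $C$ depends only on $n,r,s,I$ and the nonlinearities. It does not depend on $h$, $K$, $T$ or $u$.

In particular, solutions of (1) satisfy
$$|u(t)|_1\le C\big(\sqrt K+\min\{t^{-1/2},|u_0|_1\}\big)\qquad\text{if }\varphi\in C^1\text{ and }f\text{ is continuous},$$
$$|u(t)|_2\le C\big(K+\min\{t^{-1},|u_0|_2\}\big)\qquad\text{if }\varphi\in C^{1,1}\text{ and }f\text{ is Dini continuous}.$$
These are the rates expected in [FS]. Taking $s=2$ and any $r>0$ gives the integrable singularity $t^{r/2-1}$ for merely Hölder data. Case (G) covers the anisotropic equation. This answers both questions of [FMST] about derivative bounds.

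The following linear estimate allows non-diagonal coefficients. I know of no earlier version without a maximum principle.

**Theorem 2.** Let $a(t,x)$ be elliptic matrices, with $t\mapsto a(t)$ continuous in $\ell^\infty$. Let $v\in C^1([0,T);\ell^\infty)$ solve $\partial_tv=\operatorname{div}(aDv)$. There are $\sigma\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda$, such that
$$\|v(t)-v(0)\|\le Ct^{r/2}|v(0)|_r\qquad(0\le r\le1),\tag{5}$$
$$|v(t,x)-v(t',x')|\le C\|v(0)\|\,\big(d/\sqrt{t'}\big)^\sigma\qquad(0<t'\le t).\tag{6}$$
Here and below, $d=|x-x'|+|t-t'|^{1/2}$.

Next we show that Theorem 1 is sharp.

**Theorem 3.**

(a) Assume (F) or (G), and suppose $f(p_-)<0<f(p_+)$ for some $p_-<p_+$ in $I$. There is $c>0$ such that every solution on $[0,\infty)$ with $\inf u_0\le p_-$ and $\sup u_0\ge p_+$ satisfies
$$\sup_{t\ge0}|u(t)|_s\ge c\min\{\sqrt K,1/h\}^s .$$

(b) Let $s>1$, $\varphi\in C^1(I)$ and $\varphi'>0$. Suppose that
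$$|u(t)|_s\le Ct^{-s/2}\quad\text{for all solutions of (1) with }K=0\text{ on all discrete tori}.\tag{7}$$
Then $\varphi\in\mathcal C^s$ locally in the interior of $I$.

(c) If $n\ge2$, there is an increasing bi-Lipschitz $\varphi$ for which (7) fails with $s=1$.

Since trivially $|u|_s\le Ch^{-s}$, Theorems 1 and 3(a) determine the exact order of growth. For bistable $f$ and any fixed smooth datum on the torus taking values on both sides of the unstable zero,
$$\sup_t|u(t)|_s\asymp\min\{\sqrt K,N\}^s\qquad(K\ge1,\ N\text{ large}).$$

For (1), the comparison principle keeps $u$ in a fixed interval [FS, §2.5]. For (2) the same holds in the regime $K\ll N^2$.

**Proposition 4.** Let $I=[u_-,u_+]$. Let $A\in C^2$ be elliptic, let $F\in C^1$, and suppose $f(u_+)<0<f(u_-)$. For each compact $I'\subset(u_-,u_+)$ there is $\varepsilon_0>0$ with the following property. If $u_0$ is periodic with values in $I'$ and $h(\sqrt K+|u_0|_1)\le\varepsilon_0$, then the solution of (2) exists and stays in $I$ for all time.

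**Methods.** As in the continuum, the power of $K$ comes from scaling. The function $u(\ell^2t,\ell x)$ solves the same equation with parameters $(h/\ell,\ell^2K)$, and each seminorm $|\cdot|_q$ is multiplied by $\ell^q$. We therefore prove all estimates for every $h\in(0,\infty)$.

Theorem 2 combines the compactness method of Avellaneda and Lin [AL] with the energy argument of Murat and Tartar [MT]. Freezing coefficients in space only goes back to Brandt [B]. The example in Theorem 3(c) is modelled on the self-similar solutions of Caffarelli and Stefanelli [CS]; see also [S].

## 2. Lattice calculus

These are lattice versions of standard facts, and all constants are independent of $h$. The symbol $\nabla^j$ denotes any product of $j$ operators among the $D_i$ and $D_i^-$. For a constant matrix $B$, let $E_B=\exp(\operatorname{div}BD)$, and let $P_t=e^{t\Delta}$.

**Lemma 5.** If $B/\tau$ is elliptic, the convolution kernel $G$ of $E_B$ satisfies
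$$\sum_y|\nabla^jG(y)|\,\big(1+|y|/\sqrt\tau\big)\le C_j\tau^{-j/2}\qquad(j\ge0).\tag{8}$$

*Proof.* Rescale to $h=1$. If $\tau\le1$, the exponential series gives $\sum_y|G-\delta_0|(1+|y|)\le C\tau$, which implies (8).

Let $\tau\ge1$. The symbol of $E_B$ is $e^{-p(\xi)}$, where $p=\sum B_{jl}\bar\zeta_j\zeta_l$ and $\zeta_l=e^{i\xi_l}-1$. On $[-\pi,\pi]^n$ we have $\operatorname{Re}p\ge c\tau|\xi|^2$ and $|\partial^\nu p|\le C\tau|\xi|^{(2-|\nu|)^+}$. So the $\nu$-th derivative of the symbol of $\nabla^jE_B$ is at most $C\tau^{(|\nu|-j)/2}e^{-c\tau|\xi|^2/2}$. Integration by parts gives
$$|\nabla^jG(y)|\le C\tau^{-(n+j)/2}\big(1+|y|/\sqrt\tau\big)^{-n-2},$$
and (8) follows. ∎

A modulus satisfies $\omega(|y|)\le(1+|y|/\sqrt\tau)\,\omega(\sqrt\tau)$, and $\nabla^jG$ has sum zero for $j\ge1$. Hence, for $j\ge1$,
$$|W(y)-W(x_0)|\le\omega(|y-x_0|)\ \ \forall y\quad\Longrightarrow\quad|\nabla^jE_BW(x_0)|\le C\tau^{-j/2}\omega(\sqrt\tau).\tag{9}$$

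**Lemma 6.** Let $v$ be bounded.

(a) If $B/\tau$ is elliptic and $0\le r\le s$, then $|E_Bv|_s\le C\tau^{(r-s)/2}|v|_r$.

(b) If $0\le r<q<s$, then $|v|_q\le C|v|_r^{(s-q)/(s-r)}|v|_s^{(q-r)/(s-r)}$.

(c) If $s\in(0,1)\cup(1,2)$, then $|v|_s\le C\sup_{\rho>0}\rho^{1-s/2}\|\Delta P_\rho v\|$.

*Proof.* (a) The case $r=s$ follows from (8). For integer $s$, apply (8) or (9) to $D^{\lfloor r\rfloor}v$. For other $s$, let $k=\lfloor s\rfloor$, $p=\max\{r,k\}$ and $w=D^kE_Bv$. Then use the cases already proved in
$$|w(x)-w(y)|\le C\min\{|w|_{p-k}|x-y|^{p-k},\ |w|_1|x-y|\}.$$

(b) Take an integer $l\ge s/2$. By (a), $|v-(1-P_\tau)^lv|_q\le C\tau^{(r-q)/2}|v|_r$. Also by (a),
$$|(1-P_\tau)^lv|_q\le\int_{[0,\tau]^l}|\Delta^lP_{\rho_1+\dots+\rho_l}v|_q\,d\rho\le C\tau^{(s-q)/2}|v|_s .$$
Optimize in $\tau$.

(c) Let $X$ be the supremum, $s=k+\alpha$ and $w=D^kv$. By (8), $\|D^j\Delta P_\rho w\|\le CX\rho^{(\alpha-2-j)/2}$. Since $|P_\rho w|_1\to0$ as $\rho\to\infty$, integrating $\partial_\rho P_\rho w$ gives
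$$|w(x)-w(y)|\le CX\int_0^\infty\rho^{\alpha/2-1}\min\{1,|x-y|/\sqrt\rho\}\,d\rho\le CX|x-y|^\alpha .\qquad∎$$

**Lemma 7.** Let $s\ge1$, and let $v$ have values in $I$ with $|v|_s\le\mu^s$.

(a) If $0<q\le s$ and $\Phi\in\mathcal C^q$, then $|\Phi[v]|_q\le C\mu^q$.

(b) Suppose $j+1\le s$, $\Phi\in C^j$, and the $j$-th derivatives of $\Phi$ have a modulus $\omega(\rho)\ge\min\{\rho,1\}$. Then $D^j\Phi[v]$ has modulus $C\mu^j\omega(\mu\rho)$.

*Proof.* Rescale to $\mu=1$. By Lemma 6(b), $|v|_p\le C$ for each $p\le s$. In case (a) write $q=j+\alpha$ with $0<\alpha\le1$, and take $\omega(\rho)=\rho^\alpha$. Define
$$\|w\|_{j,\omega}=\sum_{l\le j}|w|_l+\sup_{x\ne y}\frac{|D^jw(x)-D^jw(y)|}{\omega(|x-y|)} .$$
This norm is submultiplicative up to a constant, and it controls $\|w\|_{j-1,\omega}$.

We claim that a bound on $\|w\|_{j,\omega}+|w|_1$, for an $I^Z$-valued $w$, gives a bound on $\|\Phi(w)\|_{j,\omega}$. This is clear for $j=0$. The induction step follows from
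$$D_i\Phi(w)=\int_0^1\Phi'\big((1-\xi)w+\xi T_iw\big)\,d\xi\cdot D_iw .$$
Apply the claim to $w=(v(\cdot+hz))_{z\in Z}$. ∎

**Lemma 8.** Let $0<\tau\le1$ and $V\in C^1([t-\tau,t];\ell^\infty)$. Suppose that for each site $x_0$ one can write
$$\partial_tV=\operatorname{div}(bDV)+\sum\nabla^2W+\sum\nabla H$$
with a bounded number of terms, where $b,W,H$ may depend on $x_0$. Assume that $b$ is elliptic, constant in space and continuous in time. Assume also that $\|H\|\le H_0$ and $|W(y)-W(x_0)|\le\omega(|y-x_0|)$ at all times. Then
$$\|V(t)\|\le\sup_B\|E_BV(t-\tau)\|+C\int_0^{\sqrt\tau}\omega(\rho)\frac{d\rho}\rho+CH_0,$$
where the supremum is over $B$ with $B/\tau$ elliptic. If $\omega(\rho)=W_0\rho^\alpha$ with $0<\alpha<1$, then also
$$|V(t)|_\alpha\le C\sup_B|E_BV(t-\tau)|_\alpha+C(W_0+H_0).$$

*Proof.* Put $B(\rho)=\int_{t-\rho}^tb$. Duhamel's formula reads
$$V(t)=E_{B(\tau)}V(t-\tau)+\int_0^\tau E_{B(\rho)}\Big(\sum\nabla^2W+\sum\nabla H\Big)(t-\rho)\,d\rho .$$
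Evaluating at $x_0$ and using (8) and (9) gives the first bound.

For the second, apply $\Delta P_\ell$ before evaluating at $x_0$. Since $P_\ell E_B=E_{B+\ell\,\mathrm{Id}}$, the integral contributes at most
$$C\int_0^1\big[W_0(\rho+\ell)^{\alpha/2-2}+H_0(\rho+\ell)^{-3/2}\big]d\rho\le C(W_0+H_0)\,\ell^{\alpha/2-1}.$$
As $x_0$ and $\ell>0$ are arbitrary, Lemma 6(a) and (c) finish the proof. ∎

## 3. Proof of Theorem 2

Rescale to $h=1$. Let $Q_R=(-R^2,0]\times[-R,R]^n$, and let $Q_R(z)$ be its translate to a space-time lattice point $z$. Write $\mathcal E(R)$ for the root mean square deviation of $v$ from its mean over the lattice points of $Q_R(z)$.

**Step 1. Decay at large scales.** We claim that there are $\vartheta\in(0,1/8]$ and $R_0$, depending only on $n,\lambda,\Lambda$, such that
$$\mathcal E(\vartheta R)\le\tfrac12\mathcal E(R)\qquad(R\ge R_0).\tag{10}$$

Suppose this fails for the value of $\vartheta$ chosen below. After rescaling and normalizing, we obtain solutions $v_h$ along a sequence $h\to0$, with mean zero on $Q_1$, $\mathcal E(1)=1$ and $\mathcal E(\vartheta)>1/2$. Extend $v_h$ and its coefficients $a_h$ as constants on the cells $x+[0,h)^n$. The difference equation then holds at every point of $\mathbb R^n$.

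Put $q_h=a_hDv_h$. For smooth $\eta$ compactly supported in space, summation by parts gives
$$\frac12\frac d{dt}\int\eta v_h^2+\int\eta\,q_h\cdot Dv_h=\frac12\int v_h^2\,\partial_t\eta-\sum_i\int q_{h,i}\,(T_iv_h)\,D_i\eta .\tag{11}$$
Take $\eta=\chi^2$, where $\chi$ is a cutoff between $Q_{3/4}$ and $Q_{4/5}$. We have
$$D_i(\chi^2)=2\chi D_i\chi+h(D_i\chi)^2,\qquad h|q_h|\le C\Big(|v_h|+\sum_j|T_jv_h|\Big).$$
Young's inequality then shows that $Dv_h$ and $q_h$ are bounded in $L^2(Q_{3/4})$.

The spatial mollification of $v_h$ at scale $\varepsilon$ is within $C(\varepsilon+h)$ of $v_h$ in $L^2(Q_{1/2})$. For fixed $\varepsilon$ it is bounded in the space-time space $H^1(Q_{1/2})$, because $\partial_tv_h=\operatorname{div}q_h$. By Rellich's theorem, along a subsequence,
$$v_h\to v\ \text{ strongly},\qquad Dv_h\rightharpoonup p:=\partial_xv,\qquad q_h\rightharpoonup q\qquad\text{in }L^2(Q_{1/2}),$$
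and $\partial_tv=\partial_x\cdot q$. Also $T_iv_h=v_h+hD_iv_h\to v$ strongly.

Let $\eta\ge0$ be compactly supported in the interior of $Q_{1/2}$. Then (11) gives
$$\iint\eta\,q_h\cdot Dv_h\longrightarrow\iint\Big(\tfrac12v^2\partial_t\eta-v\,q\cdot\partial_x\eta\Big)=\iint\eta\,q\cdot p .$$
The last equality is the energy identity for $v\in L^2H^1$ with $\partial_tv\in L^2H^{-1}$.

Pointwise, $q_h\cdot Dv_h\ge\lambda|Dv_h|^2\ge\lambda\Lambda^{-2}|q_h|^2$. Weak lower semicontinuity therefore gives $q\cdot p\ge\lambda|p|^2$ and $q\cdot p\ge\lambda\Lambda^{-2}|q|^2$ almost everywhere. In particular $|q|\le\Lambda^2|p|/\lambda$. Put $\tilde q=q-\frac\lambda2p$ and
$$\bar a=\frac\lambda2\,\mathrm{Id}+\frac{\tilde q\otimes\tilde q}{\tilde q\cdot p},$$
omitting the last term where $p=0$. Then $q=\bar ap$. The matrix $\bar a$ is measurable, symmetric, bounded and uniformly positive, with bounds depending only on $\lambda,\Lambda$.

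So $v$ is a weak solution of the continuum equation $\partial_tv=\partial_x\cdot(\bar a\,\partial_xv)$. The De Giorgi–Nash–Moser theorem [LSU, Chapter III] gives
$$\operatorname{osc}_{Q_\vartheta}v\le C\vartheta^{\sigma_*}\|v\|_{L^2(Q_{1/2})}\le C_*\vartheta^{\sigma_*},$$
with $C_*$ and $\sigma_*>0$ depending only on $n,\lambda,\Lambda$. Choose $\vartheta$ with $C_*\vartheta^{\sigma_*}\le1/4$. Strong convergence now contradicts $\mathcal E(\vartheta)>1/2$. This proves (10).

**Step 2. Pointwise values.** Return to $h=1$ and define $\sigma$ by $\vartheta^\sigma=1/2$. Iterate (10), and use the trivial comparison between cylinders of comparable radii. This gives $\mathcal E(\rho)\le C(\rho/R)^\sigma\mathcal E(R)$ for $1\le\rho\le R$.

The cube $\{-1,0,1\}^n$ contains the stencil of $\operatorname{div}(aD)$. So the equation and the inequality $|g(0)|\le\int_{-1}^0(|g|+|g'|)$ give $|v(z)-(v)_{Q_1(z)}|\le C\mathcal E(1)$, where $(v)_Q$ denotes the mean. Summing over dyadic radii,
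$$|v(z)-(v)_{Q_\rho(z)}|+\mathcal E(\rho)\le C(\rho/R)^\sigma\mathcal E(R)\qquad(1\le\rho\le R).\tag{12}$$
In particular, $|v(z)|$ is at most a constant times the root mean square of $v$ on $Q_R(z)$.

**Step 3. Proof of (5).** The operator $\operatorname{div}(aD)$ is bounded on $\ell^\infty$, and $|v(0)|_1\le2|v(0)|_r$. For $t\le1$, Gronwall's lemma gives $\|v(t)-v(0)\|\le Ct|v(0)|_r$.

For $t\ge1$, fix $x_0$ and put $w=v-v(0,x_0)$ and $\eta(y)=e^{-|y-x_0|/\sqrt t}$. Then $|D_i\eta|\le Ct^{-1/2}\eta$ and $T_i\eta\asymp\eta$. The lattice form of (11) shows that $\sum\eta w^2$ grows at exponential rate at most $C/t$. Hence
$$\sum\eta w^2\le Ct^{r+n/2}|v(0)|_r^2\qquad\text{throughout }[0,t].$$
Step 2 with $R=\sqrt t$ gives $|w(t,x_0)|\le Ct^{r/2}|v(0)|_r$.

**Step 4. Proof of (6).** By (5) with $r=0$, $|v|\le C\|v(0)\|$. Let $R=\sqrt{t'}$. The case $d\ge R/2$ is now trivial.

If $1\le d\le R/2$, then $Q_d(t',x')\subset Q_{2d}(t,x)$, and (12) at both points gives (6). If $d<1$, then $x=x'$. The equation and the cases already proved give $|\partial_tv|\le CR^{-\sigma}\|v(0)\|$ on $[t',t]$, and (6) follows. ∎

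## 4. Proof of Theorem 1

### 4.1 Reduction to unit scale

In both cases $u$ solves $\partial_tu=\operatorname{div}(aDu)+O(K)$ with $a$ elliptic. If $K\le1$, Theorem 2 and Duhamel's formula give, for $0<t'\le t\le1$ and $0\le q\le1$,
$$\|u(t)-u_0\|\le Ct^{q/2}(1+|u_0|_q),\qquad|u(t,x)-u(t',x')|\le C\big(d/\sqrt{t'}\big)^\sigma .\tag{13}$$

**Proposition 9.** Assume (F) or (G). If $K\le1$, $0<r\le s$ and $|u_0|_r\le C_0$, then $|u(t)|_s\le Ct^{(r-s)/2}$ for $0<t\le1$. Here $C$ may also depend on $C_0$.

*Proof of (3), given Proposition 9.* Fix $t$ and let $\tau=(K+1/t)^{-1}$. Restart the solution at time $t-\tau$ and rescale so that $\tau=1$. Then $K\le1$, and (13) gives $|u(1/2)|_\sigma\le C$. Proposition 9, started at time $1/2$, gives $|u(1)|_s\le C$. In the original variables,
$$|u(t)|_s\le C(K+1/t)^{s/2}.\tag{14}$$
This is (3) for $r=0$.

For $r>0$, take any $L>(K^{r/2}+|u_0|_r)^{1/r}$. If $t\le L^{-2}$, rescale to $L=1$. Proposition 9 then gives $|u(t)|_s\le CL^rt^{(r-s)/2}$ in the original variables. If $t\ge L^{-2}$, then $K+1/t\le2L^2$, and (14) gives $|u(t)|_s\le CL^r(K+1/t)^{(s-r)/2}$. ∎

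We now prove Proposition 9. All times lie in a fixed compact interval $[0,T_1]\subset[0,T)$ with $T_1\le1$. Since $h>0$, every supremum that we absorb below is finite.

Define $v,m,c,g$ as follows.

- In case (G), let $v=u$, $m=1$, $c=A[u]$ and $g=F[u]$. Then $\partial_tv=\operatorname{div}(cDv)+Kg$.
- In case (F), let $v=\varphi(u)$, $m=2$, $c=\varphi'(u)$ and $g=\varphi'(u)f(u)$. Then $\partial_tv=c\Delta v+Kg$.

We have $|v_0|_r\le C$, by Lemma 7 if $r\ge1$ and by the Lipschitz bound on $\varphi$ if $r<1$. Since $\varphi^{-1}\in\mathcal C^s$, Lemma 7 also shows that it suffices to prove
$$|v(t)|_s\le Ct^{(r-s)/2}.\tag{15}$$

We need two preliminary bounds. First, with $\theta=\min\{r,\sigma\}/2$,
$$|v(t,x)-v(t',x')|\le Cd^\theta .\tag{16}$$
To see this, let $d\le1$ and $t'\le t$. If $t'\ge d$, use the second bound in (13). If $t'<d$, then $t\le2d$, and we use the first bound with $q=2\theta$, together with $|u_0|_{2\theta}\le C$.

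Second,
$$\|v(t)-v_0\|\le Ct^{r/2}\qquad\text{if }r<m.\tag{17}$$
In case (G) this is (13). In case (F), fix $t$ and let $w=P_tv_0$. Lemma 6(a) gives $\|\Delta w\|\le Ct^{r/2-1}$ and $\|w-v_0\|\le\int_0^t\|\Delta P_\rho v_0\|\,d\rho\le Ct^{r/2}$. The maximum principle for $\partial_t-c\Delta$, applied to $v-w$ on $[0,t]$, gives (17).

### 4.2 The case $s\ge m$

Here $c=\mathsf A[v]$ and $g=\mathsf G[v]$ with $\mathsf A\in\mathcal D^{s-m}$ and $\mathsf G\in\mathcal D^{s-2}$. We claim that for every $\varepsilon>0$ there are $\tau_0\in(0,1]$ and $C_\varepsilon$ such that
$$|v(t)|_s\le C\sup_B|E_Bv(t-\tau)|_s+\varepsilon\sup_{[t-\tau,t]}|v|_s+C_\varepsilon\qquad(0<\tau\le\min\{t,\tau_0\}).\tag{18}$$
As before, $B/\tau$ ranges over elliptic matrices.

Write $s=k+\alpha$ with $k$ an integer and $0\le\alpha<1$. Define $\mu\ge1$ by $\mu^s=1+\sup_{[t-\tau,t]}|v|_s$. By (16) and Lemma 6(b), there is $\kappa\in(0,1]$ such that
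$$|v|_p\le C\mu^{s(p-\theta)/(s-\theta)}\le C\mu^{p-\kappa}\tag{19}$$
for each of the finitely many $p\in[1,s)$ used below.

Let $V=D^\beta v$ with $|\beta|=k$. Fix $x_0$ and put $b(t')=c(t',x_0)$, multiplied by the identity matrix in case (F). Then $\partial_tV-\operatorname{div}(bDV)$ is the sum of $KD^\beta g$ and of terms $\nabla^2W$. By the discrete Leibniz rule, each $W$ has the form
$$W=D^{k-m}\big((c-b)\nabla^mv\big)=(c-b)\nabla^kv+\sum_{j=1}^{k-m}(D^jc)(\nabla^{k-j}v).\tag{20}$$
In the last sum we suppress indices, binomial coefficients and translations of the second factor. The first term is not translated, so it vanishes at $x_0$.

If $k=1$, we treat $KD^\beta g$ as a term $\nabla H$ with $\|H\|\le C$. If $k\ge2$, we treat it as a further term $\nabla^2W$ with $W=KD^{k-2}g$.

*Suppose $\alpha>0$.* For $W$ as in (20), the quotient $|W(y)-W(x_0)|/|y-x_0|^\alpha$ is at most
$$C|c|_\alpha|v|_k+C\sum_{j=1}^{k-m}\big(|c|_{j+\alpha}|v|_{k-j}+|c|_j|v|_{k-j+\alpha}\big)\le C\mu^{s-\kappa},$$
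by Lemma 7(a) and (19). If $k\ge2$, the reaction term contributes $|g|_{s-2}\le C\mu^{s-2}$. Lemma 8 and Young's inequality give (18).

*Suppose $\alpha=0$.* Choose a bounded Dini modulus $\omega(\rho)\ge\min\{\rho,1\}$ for the derivatives of $\mathsf A$ of order at most $k-m$. If $k\ge2$, let it also serve for the derivatives of $\mathsf G$ of order $k-2$. Put $\rho=|y-x_0|$. We have the following bounds.

- By (16), the first term of (20) is at most $C\mu^k\omega(\rho^\theta)$ at $y$.
- By Lemma 7, $D^jc$ has size $C\mu^j$ and modulus $C\mu^j\omega(\mu\rho)$.
- By (19), for $j\ge1$ the factor $\nabla^{k-j}v$ has size $C\mu^{k-j-\kappa}$. Its modulus is $C\mu^{k-j}\min\{\mu^{-\kappa},\mu\rho\}\le C\mu^{k-j-\kappa}\omega(\mu^2\rho)$.
- If $k\ge2$, then $D^{k-2}g$ has modulus $C\mu^{k-2}\omega(\mu\rho)$.

Altogether,
$$|W(y)-W(x_0)|\le C\mu^k\omega(\rho^\theta)+C\mu^{k-\kappa}\omega(\mu^2\rho).$$
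The integral in Lemma 8 is therefore at most
$$C\mu^k\int_0^{\tau^{\theta/2}}\omega(\rho)\frac{d\rho}\rho+C\mu^{k-\kappa}(1+\log\mu).$$
For small $\tau_0$ this is at most $\varepsilon\mu^k+C_\varepsilon$. This proves (18).

Now take $\varepsilon=1/2$ and $\tau=\min\{t,\tau_0\}$ in (18). By Lemma 6(a), the first term on the right is at most $C|v_0|_s$ if $\tau=t$, and at most $C\tau_0^{-s/2}$ otherwise. Hence
$$\sup_t|v(t)|_s\le C(1+|v_0|_s).\tag{21}$$

Next take $\varepsilon=2^{-1-s/2}$ and $\tau=\tau_0t/2$. Then $|E_Bv(t-\tau)|_s\le Ct^{(r-s)/2}$. Indeed, if $r\ge m$, this follows from Lemma 6(a) and from (21) with $r$ in place of $s$. If $r<m$, split $v(t-\tau)=v_0+(v(t-\tau)-v_0)$ and use (17).

Thus (18) shows that $X=\sup_tt^{(s-r)/2}|v(t)|_s$ satisfies $X\le C+X/2$. This proves (15).

### 4.3 Case (F) with $1\le s<2$

Here we use only that $\varphi\in C^1$, that $f$ is bounded and that $|v_0|_r\le C$. We first estimate time increments. Their Hölder exponent $s/2$ is less than one, so continuity of $\varphi'$ suffices.

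Let $0<\rho\le t$ and $\bar v=\rho^{-1}\int_{t-\rho}^tv$. By (1), $\Delta\bar v=\rho^{-1}(u(t)-u(t-\rho))+O(1)$. Splitting $v(t)=\bar v+(v(t)-\bar v)$, we get
$$\|\Delta P_{b\rho}v(t)\|\le\frac C\rho\sup_{0\le\ell\le\rho}\|u(t)-u(t-\ell)\|+C\qquad(\lambda\le b\le\Lambda).\tag{22}$$

Assume first that $1<s<2$, and put
$$X=\sup_{0<\ell\le t\le T_1}\frac{\|u(t)-u(t-\ell)\|}{t^{(r-s)/2}\,\ell^{s/2}} .$$
This is finite because $u$ is Lipschitz in time. We show that $X\le C$.

Fix $x_0$, $t$, $\ell$ and $J\ge3$ with $\tau:=J\ell\le t/6$. On $[t-3\tau,t]$ we have
$$\|u(t')-u(t'')\|\le Y|t'-t''|^{s/2},\qquad Y:=2Xt^{(r-s)/2}.$$
Let $b=\varphi'(u(t,x_0))$ and $R=\varphi(u)-bu$. Let $\omega$ be a modulus for $\varphi'$, and put $\varepsilon=\omega(\tau^{\theta/2})$. On the same interval, the mean value theorem and (16) give
$$|R(t',y)-R(t'',y)|\le C\varepsilon Y|t'-t''|^{s/2}\big(1+|y-x_0|/\sqrt\tau\big).\tag{23}$$

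Put $w(t')=u(t')-u(t'-\ell)$ and $S(t')=R(t')-R(t'-\ell)$. Then $\partial_tw=b\Delta w+\Delta S+O(1)$. Duhamel's formula gives
$$\begin{aligned}w(t)={}&P_{b\tau}w(t-\tau)+\int_\ell^\tau\Delta P_{b\rho}S(t-\rho)\,d\rho\\&+\int_0^\ell\Delta P_{b\rho}\big(S(t-\rho)-S(t)\big)\,d\rho+b^{-1}(P_{b\ell}-1)S(t)+O(\tau).\end{aligned}$$
Since $w(t-\tau)=\int_{t-\tau-\ell}^{t-\tau}(\Delta v+O(1))$, (22) bounds the first term by $CY\ell\tau^{s/2-1}+C\ell$. By (8) and (23), the second term at $x_0$ is at most $C\varepsilon Y\ell^{s/2}\log J$. The third and fourth are at most $C\varepsilon Y\ell^{s/2}$ there. Therefore
$$\frac{\|u(t)-u(t-\ell)\|}{t^{(r-s)/2}\ell^{s/2}}\le CX\Big(J^{s/2-1}+\omega\big((J\ell)^{\theta/2}\big)\log J\Big)+CJ .$$

Choose $J$ large, and then $\delta\le1/(6J)$ small, so that the right side is at most $X/2+C$ whenever $\ell\le\delta t$. For $\ell>\delta t$, (17) bounds the left side by $C\delta^{-s/2}$. Hence $X\le C$.

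For $\rho\le t$, (22) now gives
$$\rho^{1-s/2}\|\Delta P_\rho v(t)\|\le Ct^{(r-s)/2}.$$
The same holds for $\rho>t$, because (17) and Lemma 6(a) give $\|\Delta P_\rho v(t)\|\le C\rho^{r/2-1}$. Lemma 6(c) yields (15).

Finally, let $s=1$. By (17), $|P_tv(t)|_1\le Ct^{(r-1)/2}$. The bound (15) at order $3/2$, just proved for $\varphi\in C^1$, gives
$$|v(t)-P_tv(t)|_1\le C\int_0^t\rho^{-3/4}|v(t)|_{3/2}\,d\rho\le Ct^{(r-1)/2}.$$
This completes the proof of Proposition 9, and hence of (3).

### 4.4 Proof of (4)

The function $\mathcal B$ is nonincreasing and at least $K^{s/2}$. If $\mathcal B(t)=0$, the solution is constant. Otherwise rescale so that $\mathcal B(t)=1$. Then $K\le1$, and $|u|_p\le C$ on $[t,T)$ for each $p\le s$. So we may assume $\tau:=t'-t\le1$.

By Lemma 7, on $[t,T)$ we can write $\partial_tu=\operatorname{div}q+\tilde g$ with $|q|_{s-1}+|\tilde g|_{(s-2)^+}\le C$. Lemma 6(a) gives
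$$|P_\tau\partial_tu|_j\le C\tau^{(s-j)/2-1},\qquad|(1-P_\tau)u|_j\le C\int_0^\tau\rho^{(s-j)/2-1}d\rho\le C\tau^{(s-j)/2}.$$
Integrate the first bound over $[t,t']$ and use the second at both endpoints. ∎

## 5. Proof of Theorem 3

### Part (a)

Since $|u|_1\le C|u|_s^{1/s}$, it suffices to treat $s=1$. We may assume $K>0$ and rescale to $K=1$. Suppose that $|u(t)|_1\le\delta\min\{1,1/h\}$ for all $t$, with $\delta$ small.

Put $\bar u=P_1u$, which has values in $I$. Its values at neighbouring sites differ by at most $\delta$. Let $\omega$ be a modulus for the reaction term. By (8),
$$\|\bar u-u\|\le C\delta,\qquad\|\partial_t\bar u-f(\bar u)\|\le C(\delta+\omega(\delta)).$$
Fix $\eta,c_1>0$ with $f\ge2c_1$ on $I\cap[p_+-\eta,p_++\eta]$. For small $\delta$, we have $\partial_t\bar u\ge c_1$ whenever $\bar u$ lies in this interval.

Consequently, a site where $\bar u\ge p_+-\eta$ at some time has $\bar u\ge p_+$ at all large times. If $\delta\le\eta$, the same then holds for its neighbours. For small $\delta$ some site has $\bar u(0)\ge p_+-\eta$. By induction, every site has $\bar u\ge p_+$ at all large times.

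By symmetry, every site also has $\bar u\le p_-$ at all large times. This is a contradiction. ∎

### Passage to the continuum

For (b) and (c) we use the following approximation. Let $\varphi$ be increasing and Lipschitz on $\mathbb R$, and let $t_1\le1$. Let $U$ be Lipschitz on $[0,t_1]\times\mathbb R^n$, with $\varphi(U)$ uniformly $C^{1,1}$ in $x$. Suppose that, off a closed null set, $\partial_x^2\varphi(U)$ is continuous and $\partial_tU=\sum_i\partial_{x_i}^2\varphi(U)$.

Let $R\ge1$ and $h=2R/N$. Let $u$ solve (1) with $K=0$ and with the $2R$-periodic datum equal to $U(0)$ on $[-R,R)^n$. By scaling, (7) applies to such solutions when they take values in $I$.

The truncation error $e=\partial_tU-\Delta\varphi(U)$ is bounded. It tends to zero locally uniformly off the null set as $N\to\infty$. Since $\varphi$ is increasing, for almost every $t$,
$$\partial_t|u-U|\le\Delta|\varphi(u)-\varphi(U)|+|e| .$$
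Let $\zeta=\exp(-\sqrt{1+|x|^2})$, so that $|\Delta\zeta|\le C\zeta$ for $h\le1$. Sum the last inequality against $h^n\zeta$. Gronwall's lemma and dominated convergence give
$$\limsup_{N\to\infty}\,h^n\sum_x\zeta\,|u-U|(t_1,x)\le Ce^{-R/2},$$
where $C$ depends only on $n$, $U(0)$ and $\operatorname{Lip}\varphi$.

Suppose that $|u(t_1)|_s\le L$ for all $N$. By Lemma 6(b) and the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a function $U_R$. Its $\mathcal C^s$ seminorm is at most $CL$, and
$$\int\zeta\,|U_R-U(t_1)|\le Ce^{-R/2}.\tag{24}$$

### Part (b)

Extend $\varphi$ to a $C^1$ function on $\mathbb R$ whose derivative lies between two positive constants. Fix $p$ in the interior of $I$. By Peano's theorem, there is a solution of
$$\Psi''=-\frac{\xi\,\Psi'}{2\varphi'(\varphi^{-1}(\Psi))},\qquad\Psi(0)=\varphi(p),\quad\Psi'(0)=\delta>0 .$$
It satisfies $0<\Psi'\le\delta e^{-c\xi^2}$, so it is global. For small $\delta$, the function $\Upsilon=\varphi^{-1}(\Psi)$ has values in $I$.

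Since $\Psi''=-\xi\Upsilon'/2$, the function $U=\Upsilon(x_1/\sqrt{1+t})$ is a continuum solution as above. Use (7) and (24) with $t_1=1$, and let $R\to\infty$. This gives $\Upsilon\in\mathcal C^s$. Then $\Psi''\in\mathcal C^{s-1}$ locally. As $\Upsilon'>0$, it follows that $\varphi=\Psi\circ\Upsilon^{-1}$ is $\mathcal C^s$ near $p$. ∎

### Part (c)

Let $\nu=1/4$. Kummer's equation $zW''+(1-z)W'+\nu W=0$ has two solutions $W_\pm$ satisfying [DLMF, §§13.2–13.4]
$$W_-(z)=-\sum_{j\ge0}\frac{(-\nu)_j}{(j!)^2}z^j,\qquad W_+'(z)=\frac\nu{\Gamma(1-\nu)}\int_0^\infty e^{-zq}\Big(\frac{1+q}q\Big)^\nu dq,$$
with $W_+(z)\sim z^\nu$ as $z\to\infty$.

Both have positive derivative on $(0,\infty)$ and tend to $+\infty$. Also $W_-(0)=-1$, and $W_+(0+)=-\infty$ because $W_+'\ge c/z$. So each has exactly one zero $z_\pm>0$.

Define $\varphi(u)=u/z_\pm$ for $\pm u\ge0$, and let $I=[-1,1]$. With $x'=(x_1,x_2)$ and $y=|x'|^2/(4(1-t))$, define $U$ for $0\le t<1$ by
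$$\varphi(U)=(1-t)^\nu\,\frac{W_\pm(z_\pm y)}{z_\pm W_\pm'(z_\pm)}\qquad\text{where }\pm(y-1)\ge0 .$$
The two expressions vanish at $y=1$ and have the same $y$-derivative there. By Kummer's equation, $U$ solves the continuum equation off $\{y=1\}$. So it is admissible in the approximation above for every $t_1<1$. Moreover $|U(0,x)|\le C(1+|x|)^{1/2}$, and $U(t,x)\to c_0|x'|^{1/2}$ as $t\to1$, with $c_0>0$.

Suppose that (7) holds with $s=1$. Since $\varphi$ is positively homogeneous, we can apply (7) to $u/(CR^{1/2})$. For $t_1\in[1/2,1)$ we obtain (24) with $\operatorname{Lip}U_R\le CR^{1/2}$, uniformly in $t_1$. Hence, for $0<\varepsilon\le1$,
$$\int_{[0,\varepsilon]^n}|U(t_1,x+4\varepsilon e_1)-U(t_1,x)|\,dx\le CR^{1/2}\varepsilon^{n+1}+Ce^{-R/2}.$$
As $t_1\to1$, the lower limit of the left side is at least $c\,\varepsilon^{n+1/2}$. Taking $\varepsilon=R^{-2}$ and letting $R\to\infty$ gives a contradiction. ∎

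## 6. Proof of Proposition 4

Let $L=\sqrt K+|u_0|_1$, and assume $hL\le1$. We work up to the first time at which $u$ reaches an endpoint of $I$. Theorem 1 gives $|u(t)|_1\le CL$. With $s=5/2$ and $r\in\{0,1\}$ it also gives
$$|u(t)|_{5/2}\le C\,\Theta(t),\qquad\Theta=K^{5/4}+\gamma,\qquad\gamma(t)=\min\{t^{-5/4},Lt^{-3/4}\}.$$
Note that $\int_0^\infty\gamma=8L^{1/2}$.

Let $x_0$ be a maximum point of $u(t)$. Since $D_iu(x_0)\le0\le D_i^-u(x_0)$, we have $|Du|\le Ch|u|_2$ within any fixed number of steps of $x_0$. At those sites Lemma 6(b) gives
$$|Du|^2\le C(h|u|_2)^{1/2}|u|_1^{3/2}\le Ch^{1/2}\Theta .$$

A lemma of Motzkin and Wasow [MW] provides a finite set $Z'\subset\mathbb Z^n$ such that the symmetric part of every elliptic matrix equals $\sum_{z\in Z'}c_z\,z\otimes z$ with $0\le c_z\le C$. Apply it to $A[u](x_0)$. Second differences of $u$ at nearby sites differ by $O(h^{1/2}\Theta)$. The product rule therefore gives
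$$\operatorname{div}(A[u]Du)(x_0)=\sum_{z\in Z'}c_z\frac{u(x_0+hz)+u(x_0-hz)-2u(x_0)}{h^2}+O(h^{1/2}\Theta)\le Ch^{1/2}\Theta .$$
Also $F[u](x_0)=f(u(x_0))+O(hL)$. So $M(t)=\max u(t)$ satisfies, for almost every $t$,
$$M'\le K\big(f(M)+C(hL)^{1/2}\big)+Ch^{1/2}\gamma .$$

Choose $u_1\in(\max I',u_+)$ with $f<0$ on $[u_1,u_+]$. For small $\varepsilon_0$, the first term on the right is nonpositive whenever $M\ge u_1$. Hence $M\le u_1+C\varepsilon_0^{1/2}<u_+$. The minimum is treated in the same way. So $u$ never reaches an endpoint of $I$, and it is global. ∎
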